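\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\simp}{\mathrm{sim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On the digraphs realized in $\NSOP_n$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a theory with an independence relation that allows types to be
amalgamated around an $m$-gon, for some $m$. We prove that, for every $n\geq 3$,
$T$ is $\NSOP_n$ if and only if every digraph of girth at least $n$ maps into
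every definable relation with an infinite chain. For these theories it follows
that $\NSOP_r$ equals $\NSOP_{\lceil r\rceil}$, which settles this case of
Mutchnik's integrality problem. We also prove that in these theories $\SOP_n$ is
always witnessed in one variable. We do not decide either statement for
arbitrary theories.
\end{abstract}

\section{Introduction}
In an $\NSOP_n$ theory, a definable relation with an infinite chain must have a
directed cycle of length $n$. This is Shelah's definition \cite{shelah}. It is
natural to ask which other digraphs such a relation must contain, as homomorphic
images. One cannot expect cycles shorter than $n$, so the best possible answer is
that it contains all digraphs of girth at least $n$. This paper gives a general
condition under which that answer is correct, and applies it to two questions on
the $\SOP_n$ hierarchy.

\medbreak
The first question is due to Mutchnik, who extended the hierarchy to real indices
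(see \cite{mutchnik}). The property $\SOP_r$ is defined like $\SOP_n$, with the
$n$-cycle replaced by a circle of circumference $r$ whose edges are the forward
arcs of length at most $1$. The integrality problem asks whether $\SOP_r$ is the
same as $\SOP_{\lceil r\rceil}$. Mutchnik proved that $\NSOP_2$ implies $\NSOP_r$
for all $r>2$. Together with Chernikov's theorem that $\SOP_2$ equals $\SOP_3$
\cite{chernikov}, this disposes of the range $2<r\leq 3$. Mutchnik also developed
a technique of cycle removal, which turns an omitted digraph into omitted
digraphs of larger and larger girth. It leads to a contradiction when the omitted
configurations come from a finite list, but not in general.

The second question is whether $\SOP_n$ has a witness in one variable, as the
strict order property does by Lachlan's theorem \cite{lachlan}. Garc\'ia and
Mennuni \cite[Question 4.2]{garcia} asked about one-variable theorems for the
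properties described by a pattern of inclusions between definable sets, and Day
and Mutchnik \cite{day} showed that $\SOP_n$ is such a property. The form of the
question that we use is given in Definition \ref{def:system}.

\medbreak
We answer both questions positively for theories with \emph{polygon
amalgamation}. This means that there are an independence relation and an integer
$m\geq 3$ such that types of independent pairs
$p_0(x_0,x_1),\dots,p_{m-1}(x_{m-1},x_0)$ have a common realization, provided that
consecutive ones agree up to Lascar strong type (Definition \ref{def:polygon}).
For $m=3$ this is the independence theorem of simple theories. For larger $m$ it
abstracts the arguments that bound the level of a theory in the hierarchy, as in
\cite{conant,conantterry}. No relation between $m$ and $n$ is assumed, and there is
no restriction on the language or on the number of forbidden configurations.

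\medbreak\noindent
{\bf Theorem A.}
Suppose that $T$ has polygon amalgamation, and let $n\geq 3$. Then $T$ is
$\NSOP_n$ if and only if every digraph of girth at least $n$ is realized by every
formula with an infinite chain.
\medbreak\noindent
{\bf Theorem B.}
Suppose that $T$ has polygon amalgamation. Then, for every real $r>2$, $T$ is
$\NSOP_r$ if and only if it is $\NSOP_{\lceil r\rceil}$.
\medbreak\noindent
{\bf Theorem C.}
Suppose that $T$ has polygon amalgamation, and let $n\geq 3$. If $T$ has $\SOP_n$,
then it has $\SOP_n$ in one variable.
\medbreak

The main step is a purely combinatorial statement, Theorem \ref{thm:main}. It is
proved by passing to an inverse limit of omitted digraphs and studying a minimal
closed subset. We have not been able to remove the hypothesis of polygon
amalgamation, so the two questions are not settled here in full. For arbitrary
theories, Theorem \ref{thm:one} shows that a counterexample to the second question
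must have a formula with an infinite chain that omits digraphs of arbitrarily
large girth. Mutchnik's cycle removal gives the same conclusion for the first.

\section{Preliminaries}
Throughout, $T$ is a complete theory with monster model $\mathcal M$. Sets of
parameters are small, and formulas may have parameters. We write $AB$ for
$A\cup B$, and $a\equiv_C b$ when $a$ and $b$ have the same type over $C$.

A digraph is a set with a binary relation $\to$, and a homomorphism is a map that
preserves $\to$. A walk is a sequence $v_0\to v_1\to\dots\to v_\ell$. The
\emph{girth} is the least positive length of a closed walk. It is $\infty$ for an
acyclic digraph. We put $\Z_n=\Z/n\Z$, and we identify $N\leq\omega$ with
$\{k:k<N\}$.

\begin{definition}\label{def:sop}
Let $\varphi(x,y)$ be a formula with $|x|=|y|$.
\begin{enumerate}
\item A digraph $G$ is \emph{realized} by $\varphi$ if there are tuples $a_v$
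$(v\in G)$, not necessarily distinct, such that $\varphi(a_v,a_w)$ holds whenever
$v\to w$. Otherwise $\varphi$ \emph{omits} $G$. The formula \emph{has an infinite
chain} if it realizes $(\omega,<)$.
\item For an integer $n\geq 3$, $T$ has $\SOP_n$ if some formula with an infinite
chain omits the directed $n$-cycle.
\item For a real $r>2$, let $O_r$ be the digraph on $\R/r\Z$ with the edges
$s\to s+t$ for $0<t\leq 1$. Then $T$ has $\SOP_r$ if some formula with an infinite
chain omits $O_r$.
\end{enumerate}
\end{definition}

For integers the last two definitions agree \cite{mutchnik}. By compactness, a
digraph is realized as soon as its finite subgraphs are.

\begin{definition}\label{def:system}
Let $n\geq 3$. An \emph{$n$-system} is a sequence of formulas
$\varphi_i(x_i,x_{i+1})$ $(i\in\Z_n)$ for which there are tuples $a_i^k$
$(i\in\Z_n,\ k<\omega)$ with
\[
\mathcal M\models\varphi_i(a_i^k,a_{i+1}^l)\qquad(i\in\Z_n,\ k<l).
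\]
We say that $T$ has $\SOP_n^d$ if there is an $n$-system with $|x_0|\leq d$ such
that $\bigwedge_i\varphi_i(x_i,x_{i+1})$ is inconsistent. We call $\SOP_n^1$
\emph{$\SOP_n$ in one variable}.
\end{definition}

\begin{remark}\label{rem:system}
\begin{enumerate}
\item For an $n$-system, the formula
$\varphi(\bar x,\bar x')=\bigwedge_i\varphi_i(x_i,x'_{i+1})$ has an infinite chain.
If $(\bar c^{\,i})_{i\in\Z_n}$ is an $n$-cycle of $\varphi$, then $(c^i_i)_i$
satisfies the system. So $T$ has $\SOP_n$ if and only if it has $\SOP_n^d$ for
some $d$.
\item A witness to $\SOP_n^1$ gives a pattern of inclusions, of the kind used in
\cite{day}, among subsets of $\mathcal M^1$. Put $X_0^k=\{a_0^k\}$. For $0<i<n$,
let $X_i^k$ be defined by
\[
\exists x_1\dots x_i\,\Bigl(x_i=a_i^k\wedge\bigwedge_{j<i}\varphi_j(x_j,x_{j+1})\Bigr).
\]
For $k<l$ we have $X_i^k\subseteq X_{i+1}^l$ $(i<n-1)$ and
$X_0^l\not\subseteq X_{n-1}^k$.
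\item One cannot ask for $|x|=|y|=1$ in Definition \ref{def:sop}. The generic
triangle-free graph has $\SOP_3$, but all its indiscernible sequences of
singletons are totally indiscernible.
\end{enumerate}
\end{remark}

The following axioms hold for every independence relation in the sense of Adler
\cite{adler}.

\begin{definition}\label{def:polygon}
An \emph{independence relation} is an automorphism-invariant relation
$A\perp_C B$ on small sets, symmetric in $A$ and $B$, such that:
\begin{enumerate}
\item[(a)] $A\perp_C BD$ if and only if $A\perp_C B$ and $A\perp_{CB}D$;
\item[(b)] if $A_0\perp_C B$ for all finite $A_0\subseteq A$, then $A\perp_C B$;
\item[(c)] there is an infinite cardinal $\kappa$ such that, for every finite $a$
and every $B$, some $B_0\subseteq B$ of size at most $\kappa$ satisfies
$a\perp_{B_0}B$.
\end{enumerate}
For $m\geq 3$, the relation has \emph{$m$-gon amalgamation} if the following holds.
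Let $a_i,b_i$ $(i\in\Z_m)$ be possibly infinite tuples such that $a_i\perp_C b_i$,
and such that $b_i$ and $a_{i+1}$ have the same Lascar strong type over $C$. Then
there are $c_i$ $(i\in\Z_m)$ with $c_ic_{i+1}\equiv_C a_ib_i$ for all $i$.

The theory $T$ has \emph{polygon amalgamation} if some independence relation has
$m$-gon amalgamation for some $m$.
\end{definition}

\begin{example}
\begin{enumerate}
\item In a simple theory, non-forking has $3$-gon amalgamation. This is the
independence theorem \cite{kimpillay}.
\item Let $T$ be the theory of an $\omega$-categorical Fra\"iss\'e limit of a
relational free amalgamation class, and let $A\perp_C B$ mean
$A\cap B\subseteq C$. This relation has $4$-gon amalgamation. Form $Cc_0c_1c_2$
freely over $Cc_1$, form $Cc_2c_3c_0$ freely over $Cc_3$, and amalgamate these two
structures over $Cc_0c_2$.
\item In the Urysohn space with distances $0,1,\dots,\delta$, the same relation
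has $m$-gon amalgamation for $m>\max(\delta,2)$. The prescribed distances extend to
a metric unless some cycle has one side longer than the sum of the others. Such a
cycle has at most $\delta$ points, so it misses some $c_i\setminus C$. But the
remaining tuples can be amalgamated one after another, so there is no such cycle.
\end{enumerate}
\end{example}

Sequences $J_v$ $(v\in V)$ are \emph{mutually indiscernible} over $C$ if each is
indiscernible over $C$ and all the others. For $S\subseteq V$, we write $J_S$ for
the tuple $(J_v)_{v\in S}$. We use the standard extraction lemma, as stated in
\cite[Proposition 6]{takeuchi}: if a partial type in sequences of variables is
satisfied by given infinite sequences and by all choices of infinite subsequences
of them, then it has a realization that is mutually indiscernible over any
prescribed set. The next proposition is the usual local character argument.

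\begin{proposition}\label{prop:morley}
Let $\perp$ be an independence relation, and let $\varphi$ have an infinite chain.
There are a set $C$ containing the parameters of $\varphi$ and a $C$-indiscernible
sequence $I=(a_k)_{k<\omega}$ with the following properties:
\begin{enumerate}
\item $\varphi(a_k,a_l)$ holds for $k<l$;
\item if the sequences $J_v\equiv_C I$ $(v\in V)$ are mutually indiscernible over
$C$, then $J_S\perp_{CJ_B}J_{S'}$ for all pairwise disjoint $S,S',B\subseteq V$
with $S$ finite and nonempty.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda=\kappa^+$. Take a $\varphi$-chain $(c_i)_{i\leq\lambda}$ that is
indiscernible over the set $P$ of parameters of $\varphi$. By (c) and (a), there is
$\alpha<\lambda$ with $c_\lambda\perp_{Pc_{<\alpha}}c_{<\lambda}$. Put
$C=Pc_{<\alpha}$ and $a_k=c_{\alpha+k}$. Then item 1 holds, and
$a_k\perp_C a_{<k}$ for all $k$. By (a), symmetry and induction on $l$,
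\begin{equation}\label{eq:blocks}
a_{<k}\perp_C a_k\dots a_l\qquad(k\leq l).
\end{equation}

Suppose that $J\equiv_C I$ is indiscernible over $Cd$, where $d$ is finite. Extend
$J$ to a $Cd$-indiscernible sequence $(b_i)_{i<\lambda}$, and choose
$\beta<\lambda$ with $d\perp_{Cb_{<\beta}}b_{<\lambda}$. Let
$e=b_\beta\dots b_{\beta+k}$. Then $e\perp_{Cb_{<\beta}}d$. Also
$e\perp_C b_{<\beta}$, by \eqref{eq:blocks} and (b). Hence $e\perp_C d$, and
indiscernibility and (b) give $J\perp_C d$.

In the situation of item 2 we therefore have $J_v\perp_C J_{V\setminus\{v\}}$ for
every $v$. The assertion follows from (a) and symmetry, by induction on $|S|$.
\end{proof}

Finally we define two ways of unwinding a digraph. The full covers are instances
of Mutchnik's helix maps \cite{mutchnik}.

\begin{definition}\label{def:ring}
Let $n\geq 3$. An \emph{$n$-ring} in a digraph $G$ is a sequence
$(A_i)_{i\in\Z_n}$ of pairwise disjoint, possibly empty, sets of vertices such that
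every edge inside $A=\bigcup_iA_i$ either lies inside one $A_i$ or goes from some
$A_i$ to $A_{i+1}$. A \emph{turn} is a closed walk in $A$ that passes from $A_0$ to
$A_1$ exactly once.

For $N\leq\omega$, the \emph{full cover} $G^{\full}_N$ and the \emph{simple cover}
$G^{\simp}_N$ both have the vertex set $(G\setminus A)\cup(A\times N)$, which
projects to $G$. We call $k$ the \emph{level} of $(v,k)$. An edge of $G$ with an end
outside $A$ lifts to all pairs of vertices over its ends. An edge $v\to w$ inside
$A$ lifts to the following edges $(v,k)\to(w,l)$.
\begin{enumerate}
\item In $G^{\full}_N$: those with $k<l$ if $v$ and $w$ lie in different sets
$A_i$, and those with $k=l$ otherwise.
\item In $G^{\simp}_N$: those with $k<l$ if $v\in A_0$ and $w\in A_1$, and those
with $k=l$ otherwise.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:ring}
\begin{enumerate}
\item The preimage of a ring under a homomorphism is a ring. Replacing the sets
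$A_i$ by subsets also gives a ring.
\item No closed walk in a full cover projects to a turn, since the level would have
to increase along it.
\item Suppose that $G$ has finite girth $\ell\geq n$. A closed walk
$\gamma=(v_0,\dots,v_{\ell-1},v_0)$ has no repeated vertices and no chords. So it is
a turn of the $n$-ring
\[
\{v_0\},\ \dots,\ \{v_{n-2}\},\ \{v_{n-1},\dots,v_{\ell-1}\}.
\]
We call this the ring of $\gamma$.
\item A realization of $G^{\full}_\omega$ gives an $n$-system. Take the tuples
outside $A$ as parameters, let $x_i$ list variables for the vertices in $A_i$, and
let the $i$-th formula say that all edges inside
$A_i\cup A_{i+1}\cup(G\setminus A)$ are satisfied. The tuples on
$A_i\times\{k\}$ serve as the $a_i^k$. Any solution of this system realizes $G$.
\end{enumerate}
\end{remark}

\section{Main Results}

The first theorem is about finite digraphs only.

\begin{theorem}\label{thm:main}
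Let $m\geq 3$, and let $\mathcal H$ be a class of finite digraphs containing all
the acyclic ones. Suppose that $G\in\mathcal H$ whenever $G$ has an $m$-ring such
that $G^{\simp}_N\in\mathcal H$ for all $N<\omega$. Then $\mathcal H$ contains every
finite digraph of girth at least $m$.
\end{theorem}

\begin{proof}
Suppose that $G_0\notin\mathcal H$ is finite and has girth at least $m$. A
\emph{counter} for an $m$-ring is a function $\lambda:A\to\omega$ that strictly
increases along the edges from $A_0$ to $A_1$ and is constant along all other edges
inside $A$. The level is a counter for the preimage of a ring in its simple cover,
and counters pull back along homomorphisms.

\medbreak\noindent
{\bf Step 1: An inverse limit.}
We construct finite digraphs $G_t\notin\mathcal H$ and homomorphisms
$G_{t+1}\to G_t$ such that the preimage in $G_{t+1}$ of every $m$-ring of $G_t$ has
a counter. Given $G_t$, go through its finitely many $m$-rings. For each one,
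replace the current digraph by a finite simple cover, taken with respect to the
preimage of that ring, which is not in $\mathcal H$. The hypothesis provides such a
cover.

Let $X$ be the inverse limit of the $G_t$. It is a compact space with a basis of
clopen sets. Put $x\to y$ if $x_t\to y_t$ for all $t$. This is a closed relation.

Call a nonempty closed set $K\subseteq X$ \emph{sourceless} if each of its points
has an in-neighbor in $K$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $Y\subseteq X$ is closed, and its image in every $G_t$ contains a
closed walk of positive length, then $Y$ contains a sourceless set.
\end{itemize}
Indeed, by compactness $Y$ contains an infinite backward walk
$\dots\to y_2\to y_1\to y_0$. The last points of all such walks form a sourceless
set.

No $G_t$ is acyclic, so $(*)$ applies to $X$. By compactness, the intersection of a
chain of sourceless sets is sourceless. Fix a minimal sourceless set $K$. From now
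on all points, edges and topological notions are those of $K$.

Every $m$-ring in $K$ that consists of clopen sets has a continuous counter. For
large $t$ the images of the $A_i$ in $G_t$ are disjoint. If $K$ has no edge from
$A_i$ to $A_j$, then by compactness the same is true of their images for large $t$.
So the images eventually form an $m$-ring, and we pull back its counter from
$G_{t+1}$.

\medbreak\noindent
{\bf Step 2: Layers and heights.}
For a nonempty open set $U$, let $U^+$ be the set of points all of whose
in-neighbors lie in $U$. It is open, because $K\setminus U$ is compact and $\to$ is
closed. It is also nonempty, since otherwise $K\setminus U$ would be sourceless.
(This adapts the proof in \cite{kolyada} that minimal maps are irreducible.)

Let $U_0$ be a nonempty fiber of the map $K\to G_0$, and choose nonempty clopen sets
$U_{i+1}\subseteq U_i^+$ for $i<m$. Thus
\begin{equation}\label{eq:layers}
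\text{every edge that ends in $U_{i+1}$ starts in $U_i$.}
\end{equation}
Moreover,
\begin{equation}\label{eq:disjoint}
U_i\cap U_j=\emptyset\qquad(0<j-i<m).
\end{equation}
Otherwise, going backward from a common point, we would be in $U_0$ after $i$ steps
and again after $j$ steps. This gives a closed walk of length $j-i$ in $G_0$.

By $(*)$ and the minimality of $K$, the image of $K\setminus U_m$ in some $G_t$ is
acyclic. Number its vertices by positive integers that increase along edges. Pull
this numbering back to $K\setminus U_m$, and extend it by $0$ on $U_m$. We obtain a
continuous function $h:K\to\omega$ such that
\begin{equation}\label{eq:height}
h(x)<h(y)\qquad\text{whenever $x\to y$ and $y\notin U_m$.}
\end{equation}

\medbreak\noindent
{\bf Step 3: Blocks.}
Put $W=U_1\cup\dots\cup U_m$. Call a subset of $W$ \emph{saturated} if it contains
both ends or neither end of each edge from $U_i$ to $U_{i+1}$, for $1\leq i<m$. Two
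points of $W$ are in the same \emph{block} if they belong to the same saturated
clopen sets. Blocks are closed and saturated.

An \emph{entry} of a saturated set $S$ is an in-neighbor of a point of $S\cap U_1$.
By \eqref{eq:layers}, every block $\Gamma$ has an entry. Let $e(\Gamma)$ be the
least value of $h$ on the entries of $\Gamma$. Write
$\Gamma\rightsquigarrow\Gamma'$ if there is a walk, possibly of length $0$, from a
point of $\Gamma'\cap U_m$ to an entry $x$ of $\Gamma$ with $h(x)=e(\Gamma)$, such
that only the first point of the walk lies in $U_m$. By \eqref{eq:height}, every
$\Gamma$ has such a $\Gamma'$, and $h\leq e(\Gamma)$ on the whole walk.

Consider the nonempty closed unions of blocks $Z$ such that $\Gamma\subseteq Z$ and
$\Gamma\rightsquigarrow\Gamma'$ imply $\Gamma'\subseteq Z$. The set $W$ is one of
them. By compactness and Zorn's lemma, we can fix a minimal one, $Z$. As $h$ is
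bounded, there is a block $\Gamma^*\subseteq Z$ for which $j=e(\Gamma^*)$ is
largest.

The points of $U_1$ that have an in-neighbor $x$ with $h(x)<j$ form a closed set
disjoint from $\Gamma^*$. By compactness, there is a saturated clopen set
$S\supseteq\Gamma^*$ all of whose entries satisfy $h\geq j$.

\medbreak\noindent
{\bf Step 4: A ring.}
Define the clopen sets
\begin{align*}
A_i&=S\cap U_i\qquad(1\leq i<m),\\
A_0&=\bigl(W\cup\{x:h(x)\leq j\}\bigr)\setminus(A_1\cup\dots\cup A_{m-1}).
\end{align*}
They are pairwise disjoint. For $1\leq i<m$, a backward walk from a point of $A_i$
passes through $A_{i-1},\dots,A_1$ and then reaches an entry of $S$. So
\eqref{eq:height} shows that $h>j$ on $A_i$. In particular, $A_0$ contains every
point with $h\leq j$.

We check that $(A_i)_{i\in\Z_m}$ is a ring. For $2\leq i<m$, an edge ending in $A_i$
starts in $A_{i-1}$, by \eqref{eq:layers} and saturation. An edge ending in $A_1$
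starts in $U_0$, which misses $A_1,\dots,A_{m-1}$ by \eqref{eq:disjoint}.

It remains to consider an edge $x\to y$ with $x\in A_i$, $1\leq i<m$, and
$y\in A_0$. If $y\notin U_m$, then $h(y)>h(x)>j$. So in any case $y\in W$, say
$y\in U_k$ with $1\leq k\leq m$. By \eqref{eq:layers} and \eqref{eq:disjoint} we have
$k=i+1$, and then $y\in S$ by saturation. Since $y\in A_0$, this forces $i=m-1$, as
required.

By Step 1, the ring has a continuous counter $\lambda$. Its domain contains $W$. An
edge from $U_i$ to $U_{i+1}$ with $1\leq i<m$ does not end in $A_1$, so $\lambda$ is
constant along it. Hence the level sets of $\lambda$ in $W$ are saturated and
clopen, and $\lambda$ takes a single value $\lambda(\Gamma)$ on each block $\Gamma$.

Suppose that $\Gamma\subseteq Z$ and $\Gamma\rightsquigarrow\Gamma'$. We have
$h\leq e(\Gamma)\leq j$ on the witnessing walk. So the walk lies in $A_0$, and
$\lambda$ is constant on it. Its last point has an edge into $\Gamma\cap U_1$. This
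set is contained in $A_1$ if $\Gamma\subseteq S$, and in $A_0$ otherwise. Therefore
\[
\lambda(\Gamma')\leq\lambda(\Gamma),\qquad
\text{with strict inequality if }\Gamma\subseteq S.
\]
It follows that the blocks in $Z$ on which $\lambda$ is least form a nonempty closed
set that is closed under $\rightsquigarrow$. By minimality, $\lambda$ is constant on
$Z$. This contradicts the strict inequality for $\Gamma=\Gamma^*$.
\end{proof}

Polygon amalgamation supplies the closure property assumed in
Theorem \ref{thm:main}.

\begin{theorem}\label{thm:realize}
Suppose that some independence relation has $m$-gon amalgamation. Then every formula
with an infinite chain realizes every digraph of girth at least $m$.
\end{theorem}

\begin{proof}
Let $\varphi$ have an infinite chain, and take $C$ and $I$ from Proposition
\ref{prop:morley}. A \emph{strong realization} of a digraph $G$ is a family of
sequences $J_v\equiv_C I$ $(v\in G)$ such that $\varphi(a,b)$ holds for all
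$a\in J_v$ and $b\in J_w$ whenever $v\to w$. This condition is a partial type over
$C$, and it is preserved by passing to infinite subsequences. So a strong
realization can always be taken to be mutually indiscernible over $C$.

Let $\mathcal H$ be the class of finite digraphs that have a strong realization. It
is enough to verify the hypotheses of Theorem \ref{thm:main}. For an acyclic $G$,
extend $I$ to a $C$-indiscernible sequence of length $\omega\cdot|G|$, and assign its
consecutive segments of length $\omega$ to the vertices in an order compatible with
the edges.

Now let $(A_i)_{i\in\Z_m}$ be a ring in a finite digraph $G$ such that all finite
simple covers are in $\mathcal H$. If some $A_i$ is empty, then $G$ embeds in
$G^{\simp}_2$ and we are done. Otherwise, take by compactness a strong realization
$(J_v)$ of $G^{\simp}_\omega$ that is mutually indiscernible over $C$. Put
\[
D=CJ_{G\setminus A},\qquad e_i^k=J_{A_i\times\{k\}}.
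\]
By Ramsey's theorem and compactness, we may also assume that the sequence
$(e_0^k\dots e_{m-1}^k)_{k<\omega}$ is indiscernible over $D$. Consider the $m$ pairs
\[
(e_0^0,e_1^1),\ (e_1^1,e_2^1),\ \dots,\ (e_{m-2}^1,e_{m-1}^1),\ (e_{m-1}^1,e_0^1).
\]
Each is independent over $D$ by Proposition \ref{prop:morley}. The tuples $e_0^1$ and
$e_0^0$ lie on a $D$-indiscernible sequence, so they have the same Lascar strong type
over $D$. Let $c_i$ $(i\in\Z_m)$ be given by $m$-gon amalgamation.

Assign $c_i$ to $A_i$, and keep $J_v$ for $v\notin A$. Every edge of $G$ lies inside
$A_i\cup A_{i+1}\cup(G\setminus A)$ for some $i$, and the type of the corresponding
pair over $D$ says that all these edges are satisfied. So $G\in\mathcal H$.
\end{proof}

Combining this with Mutchnik's cycle removal, whose short proof we include, we obtain
Theorems A and B.

\begin{corollary}\label{cor:AB}
Suppose that $T$ has polygon amalgamation.
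\begin{enumerate}
\item For $n\geq 3$, $T$ is $\NSOP_n$ if and only if every formula with an infinite
chain realizes every digraph of girth at least $n$.
\item For real $r>2$, $T$ is $\NSOP_r$ if and only if it is
$\NSOP_{\lceil r\rceil}$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The condition implies $\NSOP_n$, since the $n$-cycle has girth $n$. Conversely,
let $T$ be $\NSOP_n$, and suppose that a formula $\varphi$ with an infinite chain
omits a digraph of girth at least $n$. By Theorem \ref{thm:realize}, we can choose a
finite omitted digraph $G$ whose girth $\ell\geq n$ is largest, and $\ell$ is finite.

By Remark \ref{rem:ring}(4), Remark \ref{rem:system}(1) and compactness, every
$n$-ring in a finite omitted digraph has a finite full cover that is omitted. Go
through the closed walks $\gamma$ of length $\ell$ in $G$. For each one, replace the
current digraph by a finite omitted full cover, taken with respect to the preimage of
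the ring of $\gamma$. By Remark \ref{rem:ring}(2), no closed walk in the final
digraph projects to any such $\gamma$. So its girth exceeds $\ell$, a contradiction.

2. Let $n=\lceil r\rceil$. A closed walk in $O_r$ has total displacement at least $r$,
so it has at least $n$ edges. Steps of length $r/n$ give an $n$-cycle in $O_r$. Thus
$\NSOP_r$ implies $\NSOP_n$, and item 1 gives the converse.
\end{proof}

For Theorem C we need a form of cycle removal that uses only systems with a short
tuple $x_0$. We split $x_0$ into two parts. First one part is held fixed while the
other moves, and then the part that moved is projected away. This follows the pattern
of the proof by Takeuchi and Tsuboi that $\kappa_{\mathrm{srd}}$ is sub-additive
\cite[Theorem 9]{takeuchi}, and of Lachlan's argument \cite{lachlan}. The next theorem
needs no amalgamation hypothesis.

\begin{theorem}\label{thm:one}
Let $T$ be any complete theory, and let $n\geq 3$. If $T$ has $\SOP_n$ but not
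$\SOP_n^1$, then some formula with an infinite chain omits finite digraphs of
arbitrarily large girth.
\end{theorem}

\begin{proof}
Choose $d\geq 1$ such that $T$ has $\SOP_n^{d+1}$ but not $\SOP_n^d$. Let
$(\varphi_i)_{i\in\Z_n}$ be an inconsistent $n$-system with $x_0=uy$, where $|u|=1$
and $|y|=d$.

A \emph{graded digraph} is a digraph $G$ with a homomorphism $g$ to the directed cycle
$\Z_n$. A digraph that maps to $G$ inherits a grading. In this proof, a realization of
$G$ is a family of tuples $a_v$ with $|a_v|=|x_{g(v)}|$ such that
$\varphi_{g(v)}(a_v,a_w)$ holds whenever $v\to w$. Call a finite graded digraph
\emph{bad} if it has no realization. The $n$-cycle is bad, and every bad digraph is
omitted by the formula of Remark \ref{rem:system}(1). In particular, a bad digraph has
finite girth. So it suffices to obtain from any bad digraph another one of larger
girth.

\medbreak\noindent
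{\bf Claim.}
{\sl Let $H$ be bad, and let $(A_i)_{i\in\Z_n}$ be a ring in $H$ with $A_0=\{v\}$ and
$g(v)=0$. There is a bad $H'$ with a homomorphism to $H$ such that each vertex outside
$A$ has exactly one preimage, and no closed walk in $H'$ projects to a turn.}
\medbreak

Assume the claim, and let $G$ be bad of girth $\ell$. Then $\ell\geq n$. Let $\gamma$
be a closed walk of length $\ell$ in $G$, written so that its first vertex $v_0$ has
grade $0$. Let $H$ be any bad digraph over $G$, and list the vertices of $H$ over
$v_0$. For each such vertex $v$ in turn, apply the claim to the preimage of the ring of
$\gamma$, with its first set cut down to $\{v\}$. The vertices still on the list lie
outside this ring, so they are not duplicated. At the end, no closed walk projects to
$\gamma$. Doing this for every $\gamma$ gives a bad digraph of girth greater than
$\ell$.

We now prove the claim in two steps.

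\medbreak\noindent
{\bf Step 1: Moving $y$ with $u$ fixed.}
There is $N<\omega$ such that $H^{\full}_N$ has no realization in which all the vertices
$(v,k)$ have the same $u$-coordinate. Otherwise $H^{\full}_\omega$ would have such a
realization. Taking the common coordinate as a parameter in Remark \ref{rem:ring}(4),
we get an $n$-system whose first tuple of variables is $y$. It is consistent because
$T$ does not have $\SOP_n^d$, and so $H$ has a realization, a contradiction.

A \emph{marked digraph} is a digraph $L$ with a homomorphism to $H^{\full}_N$ and an
equivalence relation on the vertices over $v$, such that each vertex of $H\setminus A$
has exactly one preimage. Its realizations are required to give the same
$u$-coordinate to equivalent vertices. It is bad if it is finite and has no such
realization. We have just seen that $H^{\full}_N$, with a single equivalence class, is
a bad marked digraph.

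The level of a vertex of $L$ over $A$ will always mean the level of its image in
$H^{\full}_N$. A \emph{return} at an equivalence class $P$ is a walk
\[
p\to w_1\to\dots\to w_s\to q
\]
with $p,q\in P$ and all $w_i$ over $A\setminus\{v\}$. Its \emph{index} is the level of
$w_1$. Suppose that we find a bad marked digraph with no returns. Then we obtain $H'$
by contracting each equivalence class to a vertex. Indeed, a realization of the
quotient gives a realization of the marked digraph, and a closed walk over a turn gives
a return.

\medbreak\noindent
{\bf Step 2: Moving $u$ with $y$ projected away.}
Let $L$ be a bad marked digraph, $P$ one of its classes, and $t<N$. We remove the
returns of index $t$ at $P$.

Let $B_1$ be the set of vertices over $A_1$ of level $t$. For $2\leq i<n$, let $B_i$ be
the set of vertices over $A_i$ of level greater than $t$. Then $(P,B_1,\dots,B_{n-1})$
is a ring, and it contains every return of index $t$ at $P$. Let $D$ be the set of
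vertices outside this ring. Split $P$ into the set $P^-$ of vertices of level less than
$t$ and its complement $P^+$. There are no edges inside $P$. By comparing levels, every
edge from $P$ to $B_1$ starts in $P^-$, and every edge from $B_{n-1}$ to $P$ ends in
$P^+$.

For $M\leq\omega$, define a marked digraph $L_M$ as follows. Take the full cover
$L^{\full}_M$ for this ring, and replace $P\times M$ by vertices $(p,k,l)$, where
$p\in P$ and $k<l<M$.
\begin{itemize}
\item The vertex $(p,k,l)$ has the same edges to and from $D$ as $p$.
\item If $p\in P^-$, it has an edge to $(w,l)$ for each $w\in B_1$ with $p\to w$, and it
belongs to a new class $P_k$.
\item If $p\in P^+$, it has an edge from $(w,k)$ for each $w\in B_{n-1}$ with $w\to p$,
and it belongs to the class $P_l$.
\end{itemize}
The classes of $L$ other than $P$ lie in $D$, and we keep them. The projection
$L_M\to L$ preserves edges, levels and equivalence. So it maps returns to returns of
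the same index.

There is no return of index $t$ at any $P_k$. The inner vertices of such a return would
lie over $B_1\cup\dots\cup B_{n-1}$. So it would begin with an edge
$(p,k,l)\to(w_1,l)$ and end with an edge $(w_s,k')\to(q,k',l')$, where $q\in P^+$ and
$k<l\leq k'<l'$. Its last vertex would then be in $P_{l'}$, not in $P_k$.

Next we show that $L_M$ is bad for some finite $M$. If not, $L_\omega$ has a realization.
Take its tuples on $D$ as parameters, and let $z_i$ list variables for the vertices in
$B_i$. Consider the following formulas.
\begin{itemize}
\item $\psi_0(u,z_1)$ says that there are $y_p$ $(p\in P^-)$ such that all edges of $L$
meeting $P^-$ are satisfied when $p$ is given the tuple $uy_p$.
\item $\psi_i(z_i,z_{i+1})$, for $1\leq i\leq n-2$, says that all edges inside
$B_i\cup B_{i+1}\cup D$ are satisfied.
\item $\psi_{n-1}(z_{n-1},u)$ says that there are $y_p$ $(p\in P^+)$ such that all edges
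of $L$ meeting $P^+$ are satisfied when $p$ is given the tuple $uy_p$.
\end{itemize}
Let $b_0^k$ be the common $u$-coordinate on $P_k$, chosen arbitrarily if $P_k$ is empty.
For $i\geq 1$, let $b_i^k$ be the tuple on $B_i\times\{k\}$. Then
$\psi_i(b_i^k,b_{i+1}^l)$ holds for all $i\in\Z_n$ and $k<l$, the existential witnesses
being supplied by the vertices $(p,k,l)$. So $(\psi_i)$ is an $n$-system. It is
consistent, because $|u|=1$ and $T$ does not have $\SOP_n^1$. A solution gives a
realization of the marked digraph $L$, a contradiction.

Finally, for $t=0,\dots,N-1$ in turn, apply this construction to each of the finitely
many classes present at the beginning of stage $t$. Each of them is left unchanged until
it is treated, and returns that have been removed do not reappear. We end with a bad
marked digraph that has no returns, which proves the claim.
\end{proof}

Theorems \ref{thm:realize} and \ref{thm:one} together give Theorem C.

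\begin{corollary}
Suppose that $T$ has polygon amalgamation. For every $n\geq 3$, $T$ has $\SOP_n$ if and
only if it has $\SOP_n^1$.
\end{corollary}

\begin{remark}
If Theorem \ref{thm:main} held with full covers in place of simple covers, then
Theorems A and B would hold for every theory, by Remark \ref{rem:ring}(4). We do not
know whether it does. In our proof, simple covers are needed in Step 4, to make the
counter constant on blocks.
\end{remark}

\end{document}
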